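# A short proof of the Andersson–Bäckdahl–Blue estimate for Maxwell fields on Schwarzschild

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson, Bäckdahl and Blue proved a conservation law and a Morawetz estimate for a superenergy of the Maxwell field outside a Schwarzschild black hole. We give an elementary, self-contained proof with better constants. The estimate comes from one identity for a wave equation in one space dimension. The bulk term of this identity is diagonal, and its positivity follows by completing two squares.

## 1. Introduction

### The theorem

Put $\mu=1-2M/r$ and $f=1-3M/r$. Let $x\in\mathbb R$ be the tortoise coordinate, so that $dr/dx=\mu$. The exterior $r>2M$ has the metric

$$g=\mu(dt^2-dx^2)-r^2(d\theta^2+\sin^2\theta\,d\phi^2).$$

The indices $0,1,2,3$ refer to the unit vectors along $\partial_t,\partial_\theta,\partial_\phi,\partial_x$. Let $\omega=\sin\theta\,d\theta\wedge d\phi$, $Y=-r^3\omega$ and $U=-dr/r$.

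Let $F$ be a smooth real Maxwell field, $dF=d{*F}=0$. As in [1], define

$$Z_{ab}=-\tfrac43\,{*F}_{[a}{}^{c}\,Y_{b]c},\qquad 
\beta_a=-\tfrac12(U^b+\nabla^b)(Z+i{*Z})_{ab},$$

$$\mathbf H_{ab}=\beta_{(a}\bar\beta_{b)}-\tfrac12g_{ab}\beta^c\bar\beta_c,\qquad 
E(\Sigma)=\int_\Sigma \mathbf H_{ab}(\partial_t)^bN^a\,d\mathrm{vol}_\Sigma ,$$

where $N$ is the future unit normal of $\Sigma$. The norms of [1] are

$$|\beta|^2_{1,\deg}=\frac{f^2}{r}\big(|\beta_1|^2+|\beta_2|^2\big)+\frac{M\mu}{r^2}\big(|\beta_3|^2+f^2|\beta_0|^2\big),\qquad 
|Z|_2^2=\frac\mu4\sum_{j<k}Z_{jk}^2 .$$

**Theorem 1.** *Let $\Sigma_1,\Sigma_2$ be spherically symmetric spacelike hypersurfaces in the exterior. Suppose that $\Sigma_2$ lies in the future of $\Sigma_1$ and that $\Sigma_2\cup-\Sigma_1$ is the oriented boundary of a region $\Omega$. Then $E(\Sigma_2)=E(\Sigma_1)$, and*

$$\int_\Omega\Big(|\beta|^2_{1,\deg}+\frac{M}{r^4}|Z|_2^2\Big)\,d\mathrm{vol}\le\frac{32}{5}\,E(\Sigma_1).\tag{1}$$

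This implies the main theorem of [1], which has $2M/(25r^4)$ in place of $M/r^4$ and $72/5$ in place of $32/5$.

As in [1], "boundary" is meant in the sense of the divergence theorem. An unbounded $\Omega$ must have no further boundary on the horizon or at null infinity, through which energy could pass. Precisely, each unbounded component lies between two graphs $t=\tau_1(x)$ and $t=\tau_2(x)$, and every radial light ray through its closure meets both. This includes the region between two Cauchy hypersurfaces. No decay of $F$ is assumed.

### Previous proofs

The proof in [1], outlined again in [2], uses Killing spinor identities, with computer algebra for the spinor calculations. It then uses a Hardy inequality for spin-weighted harmonics, a Cauchy–Schwarz inequality for superenergy tensors, an eigenvalue criterion and an auxiliary weight. It finishes with polynomial inequalities such as

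$$5r^3-84Mr^2+423M^2r-540M^3\ge r^3/25\qquad(r\ge2M).$$

I know of no other proof of that theorem with its constants and its class of hypersurfaces.

Related estimates have been obtained from the wave equation for the middle component of $F$, which goes back to Price [9] and Fackerell–Ipser [5]. This is the approach of Blue [3] and Sterbenz–Tataru [10]. Pasqualotto [8] gives a streamlined treatment of a tensorial form of that equation, following Dafermos–Holzegel–Rodnianski [4], and compares the resulting estimate with [1]. Martini [7] recently carried this method to five dimensions. For the scalar wave equation, Holzegel–Mavrogiannis–Velozo Ruiz [6] give a particularly short proof.

The arguments of [4, 6, 8] start from a multiplier $hu_x+\frac12h'u$. Its bulk term contains $h'''$, which has to be dominated by other terms. In [6], even for modes $\ell\ge1$, this requires the positivity of a polynomial of degree six. A second identity is then needed to recover the time derivative. To reach (1) in this way, one would also need a bound for $Z$ that does not degenerate at $r=3M$.

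### What is new

The new ingredient is the choice of weights (5), which gives the identity (7). This identity controls every term of (1) at once, and no error term has to be absorbed. The boundary terms are bounded pointwise by inspecting the two null directions. None of the tools of [1] listed above is needed, and there is no third derivative of the multiplier and no second Morawetz identity.

Two ideas are borrowed. Recovering the extreme components from the middle one by Hodge theory on spheres is done in [10]. The general shape of the current comes from [1]: mode by mode, and in the notation of Section 2, the current there has $h=f/2$ and $q=\frac34V(1-f^2)$. We instead take $q$ proportional to the potential $V$ and put the correction into $h$. This keeps the algebra short, because $q$ is differentiated twice and $h$ only once.

We use no result from the papers cited. Beyond calculus, we need only the spectrum of the Laplacian and the Hodge decomposition on $S^2$. From now on we choose units in which $M=1$.

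## 2. The estimate in one space dimension

Put $y=1/r$ and $V=\mu/r^2=y^2(1-2y)$. Then $0<y<\frac12$ and $f=1-3y\in(-\frac12,1)$. A prime denotes $d/dx$. Since $y'=-V$,

$$f'=3V,\qquad V'=-2yfV.\tag{2}$$

Also $y-8V=y(1-4y)^2$, so

$$0<V\le y/8\le 1/16.\tag{3}$$

Fix $\lambda\ge2$, and let $u(t,x)$ be a smooth real solution of

$$u_{tt}-u_{xx}+\lambda Vu=0.\tag{4}$$

Define the energy one-form $e$ and the density $B$ by

$$e=\tfrac12(u_t^2+u_x^2+\lambda Vu^2)\,dx+u_tu_x\,dt,$$

$$B=V\Big[\lambda yf^2u^2+u_x^2+f^2u_t^2+\frac{u_t^2+u_x^2}{\lambda}\Big].$$

**Proposition 2.** *Let $R$ be a bounded region of the $(t,x)$-plane whose boundary consists of a past part $\Gamma_1$ and a future part $\Gamma_2$. Suppose both are piecewise smooth with $|dt/dx|\le1$, and orient them by increasing $x$. Then $e\ge0$ along both, and*

$$\int_{\Gamma_2}e=\int_{\Gamma_1}e,\qquad \iint_RB\,dt\,dx\le\frac{32}5\int_{\Gamma_1}e .$$

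*Proof.* By (4), $de=0$, so the equality follows from Green's theorem. For the inequality, set

$$q=\tfrac32V,\qquad h=f+\tfrac23f^3,\qquad A=h+\frac{f(1-f)}{\lambda}.\tag{5}$$

Let $J=P\,dx+Q\,dt$, where

$$P=Au_tu_x+quu_t,\qquad Q=\tfrac12A(u_t^2+u_x^2)+quu_x-\tfrac12\lambda hVu^2 .$$

*The bulk term.* Put $K=Q_x-P_t$. The product rule and (4) give

$$K=\big(\tfrac12A'-q\big)u_t^2+\big(\tfrac12A'+q\big)u_x^2+\lambda\big(qV-\tfrac12(hV)'\big)u^2+\big(q'+\lambda(A-h)V\big)uu_x.\tag{6}$$

By (2), $q'=-3yfV=-f(1-f)V$, so the last term vanishes. Also

$$h'=3V(1+2f^2),\qquad A'=3V(1+w),\qquad\text{where } w=2f^2+\frac{1-2f}{\lambda}.$$

Hence

$$\boxed{\,K=V\Big[\tfrac32w\,(u_t^2+u_x^2)+3u_x^2+\lambda f^2\big(y-3V+\tfrac23yf^2\big)u^2\Big].\,}\tag{7}$$

Since $\lambda\ge2$,

$$w\ge f^2+\frac{2f^2-2f+1}{\lambda}=f^2+\frac{1+(1-2f)^2}{2\lambda}\ge f^2+\frac1{2\lambda}.$$

By (3), $y-3V\ge\frac58y$. Comparing coefficients, we obtain

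$$K\ge\tfrac58B.\tag{8}$$

*The boundary term.* Clearly $|h|\le\frac53$. Since $dA/df=1+w>0$, the weight $A$ lies between its values at $f=-\frac12$ and $f=1$. These are $-\frac7{12}-\frac3{4\lambda}>-1$ and $\frac53$, so $|A|\le\frac53$. By (3), $q^2\le\frac9{64}V\le\frac19\lambda V$.

Evaluate $e$ and $J$ on the null vectors $n=\partial_x\pm\partial_t$. With $v=u_t\pm u_x$,

$$e(n)=\tfrac12(v^2+\lambda Vu^2),\qquad J(n)=\pm\tfrac12(Av^2-h\lambda Vu^2)+quv .$$

Thus $|J(n)|\le(\frac53+\frac13)\,e(n)=2e(n)$. Every vector $\partial_x+s\partial_t$ with $|s|\le1$ is a convex combination of these two null vectors. Hence $|J|\le2e$ along $\Gamma_1$ and $\Gamma_2$, and in particular $e\ge0$ there.

By (8) and Green's theorem,

$$\frac58\iint_RB\,dt\,dx\le\iint_RK\,dt\,dx=\int_{\Gamma_1}J-\int_{\Gamma_2}J\le4\int_{\Gamma_1}e.\qquad\square$$

## 3. Reduction of the Maxwell field

On the unit sphere, let $D$ be the exterior derivative, $\Delta$ the Laplacian and $\star$ the Hodge star, with $\star d\theta=\sin\theta\,d\phi$. For a one-form $\eta$ on the sphere,

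$$\star\star\eta=-\eta,\qquad D\eta=(\operatorname{curl}\eta)\,\omega,\qquad \operatorname{curl}\star\eta=\operatorname{div}\eta .$$

Norms of such forms are taken in the unit round metric.

We use ${*F}_{ab}=\frac12\epsilon_{ab}{}^{cd}F_{cd}$ with $\epsilon_{0123}=1$. The opposite sign replaces $(Z,\beta)$ by $(-Z,-\bar\beta)$ and does not affect the theorem. On two-forms $**=-1$, and

$$*\omega=V\,dt\wedge dx,\qquad *(dt\wedge\eta)=dx\wedge\star\eta,\qquad *(dx\wedge\eta)=dt\wedge\star\eta .$$

The form $\mathcal F=\frac13(F+i{*F})$ satisfies $*\mathcal F=-i\mathcal F$. It can therefore be written as

$$\mathcal F=\psi\,(V\,dt\wedge dx-i\omega)+dt\wedge\eta+dx\wedge\zeta,\qquad \zeta=i\star\eta,\quad\eta=i\star\zeta .$$

Here $\psi$ is a complex function, and $\eta,\zeta$ are complex one-forms on the sphere depending on $(t,x)$.

**Lemma 3.** *We have*

$$\psi_t=-\operatorname{div}\zeta=i\operatorname{curl}\eta,\qquad\psi_x=-\operatorname{div}\eta,\qquad VD\psi=\eta_x-\zeta_t,\tag{9}$$

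$$\psi_{tt}-\psi_{xx}=V\Delta\psi,\qquad \beta=r^{-1}d\psi,\qquad|Z|_2^2=|\eta|^2.\tag{10}$$

*Proof.* Maxwell's equations say that

$$0=d\mathcal F=dt\wedge dx\wedge(VD\psi-\eta_x+\zeta_t)-(i\psi_t+\operatorname{curl}\eta)\,dt\wedge\omega-(i\psi_x+\operatorname{curl}\zeta)\,dx\wedge\omega .$$

Since $\operatorname{curl}\eta=i\operatorname{div}\zeta$ and $\operatorname{curl}\zeta=i\operatorname{div}\eta$, this is (9). Taking the divergence of the last equation in (9) gives the wave equation in (10).

The only nonzero frame components of $Y$ are $Y_{12}=-Y_{21}=-r$. Therefore $Z_{03}=Z_{12}=0$, and

$$Z_{j1}=-\tfrac23r\,{*F}_{j2},\qquad Z_{j2}=\tfrac23r\,{*F}_{j1}\qquad(j=0,3).$$

So $Z$ is obtained by applying $\frac23r\star$ to the angular factors in the mixed part of $*F$. That mixed part is $3\operatorname{Re}(dt\wedge\star\zeta+dx\wedge\star\eta)$. Hence

$$Z=-2r\operatorname{Re}G,\qquad\text{where } G=dt\wedge\zeta+dx\wedge\eta .$$

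As $\operatorname{Re}\zeta=-\star\operatorname{Im}\eta$, it follows that $|Z|_2^2=|\operatorname{Re}\zeta|^2+|\operatorname{Re}\eta|^2=|\eta|^2$.

Since $*G=-iG$, we have $Z+i{*Z}=-2rG$. The definition of $\beta$ becomes

$$\beta_a=(U^b+\nabla^b)(rG_{ab})=r\nabla^bG_{ab}.$$

Now use $\nabla_bG^{ab}=|g|^{-1/2}\partial_b(|g|^{1/2}G^{ab})$, where $|g|^{1/2}=\mu r^2\sin\theta$. Together with (9), this gives

$$\beta=-\frac1r\big(\operatorname{div}\zeta\,dt+\operatorname{div}\eta\,dx\big)+\frac r\mu(\eta_x-\zeta_t)=\frac{d\psi}{r}.\qquad\square$$

## 4. Proof of Theorem 1

**Expansion in modes.** By (9), $\psi_t$ and $\psi_x$ have mean zero on every sphere. The mean of $\psi$, which is the Coulomb part of the field, is therefore constant and does not contribute to $d\psi$.

Let $S_k$ be a real orthonormal basis of the spherical harmonics of degree $\ell\ge1$. Then $-\Delta S_k=\lambda_kS_k$ with $\lambda_k=\ell(\ell+1)\ge2$. Let $u$ range over the real and imaginary parts of the coefficients $\int_{S^2}\psi S_k\,\omega$. By (10), each $u$ solves (4) with $\lambda=\lambda_k$.

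By the Hodge decomposition, the forms $\lambda_k^{-1/2}DS_k$ and $\lambda_k^{-1/2}\star DS_k$ are an orthonormal basis of the square-integrable one-forms on $S^2$. We have $\operatorname{div}\eta=-\psi_x$ and $\operatorname{curl}\eta=-i\psi_t$, so integration by parts and Parseval's identity give

$$\int_{S^2}|\eta|^2\,\omega=\sum_u\frac{u_t^2+u_x^2}{\lambda},\qquad\int_{S^2}|D\psi|^2\,\omega=\sum_u\lambda u^2 .$$

We identify $\Omega$ and $\Sigma_i$ with their projections to the $(t,x)$-plane. The volume element is $\mu r^2\,dt\,dx\,\omega$. By (10), the left side of (1) equals

$$\iint_\Omega\int_{S^2}V\Big[yf^2|D\psi|^2+|\psi_x|^2+f^2|\psi_t|^2+|\eta|^2\Big]\,\omega\,dt\,dx=\sum_u\iint_\Omega B[u]\,dt\,dx.\tag{11}$$

Each component of $\Sigma_i$ is a graph $t=\tau(x)$ with $|\tau'|<1$. On it, $N\,d\mathrm{vol}_\Sigma=r^2(\partial_t+\tau'\partial_x)\,dx\,\omega$. By (10),

$$r^2\mathbf H_{tt}=\tfrac12\big(|\psi_t|^2+|\psi_x|^2+V|D\psi|^2\big),\qquad r^2\mathbf H_{tx}=\operatorname{Re}(\psi_t\bar\psi_x).$$

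Therefore

$$E(\Sigma_i)=\sum_u\int_{\Sigma_i}e[u].\tag{12}$$

All summands in (11) and (12) have nonnegative integrands, which justifies exchanging sums and integrals.

**Bounded regions.** Apply Proposition 2 to each $u$ and sum. By (11) and (12), this proves the theorem.

**Unbounded regions.** It suffices to treat one mode $u$ and one component, with closure $\{\tau_1(x)\le t\le\tau_2(x),\ x\in I\}$. For $[a,b]\subset I$, cut off the ends with light rays by setting

$$\sigma(x)=\min\{\tau_2(x),\ \tau_1(a)+x-a,\ \tau_1(b)+b-x\}.$$

Proposition 2 applies to $R=\{\tau_1(x)\le t\le\sigma(x),\ a\le x\le b\}$. Since $e\ge0$ on $\Sigma_1$ and on the light rays, it gives

$$\iint_RB\,dt\,dx\le\frac{32}5\int_{\Sigma_1}e,\qquad\int_{\Sigma_2\cap R}e\le\int_{\Sigma_1}e .$$

The sets $R$ increase with $[a,b]$. They exhaust the closed component, because both past-directed radial rays from any of its points meet $\Sigma_1$. Monotone convergence gives the two inequalities with $\Omega$ in place of $R$ and $\Sigma_2$ in place of $\Sigma_2\cap R$. Reversing time gives $\int_{\Sigma_1}e\le\int_{\Sigma_2}e$. Summing over components and modes completes the proof. $\square$

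**Remark.** Future-directed rays were used only in the time reversal. So (1) and $E(\Sigma_2)\le E(\Sigma_1)$ still hold when radiation can leave $\Omega$ through the future horizon or future null infinity, as it can between hyperboloidal slices.
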